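\documentclass[11pt,a4paper]{article}
\usepackage[body={154mm,229mm},top=34mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\mc}{\operatorname{maxcut}}

\begin{document}
\title{The Complexity of Approximating Excessive Backlog Probabilities of Jackson Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ denote the constrained random walk on $\Z_+^d$ formed by the queue lengths of an open Jackson network, and let $p_n(x)=P_x(\tau_n<\tau_0)$ be the probability that the total population climbs to $n$ before the network empties. The known formulas and simulation algorithms for $p_n$ hold the network fixed and let $n$ grow. We make the network part of the input and ask whether $p_n$ can be approximated at a cost polynomial in $d$. The answer depends on the initial condition and on the routing.
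1) For every network, stable or not, the overflow probability of a busy cycle can be estimated with relative error $\epsilon$ in time polynomial in the size of the network, $n$, $1/\epsilon$ and the mean number of steps a lone customer needs to leave. The same holds when the network starts with any given number of customers, arranged as in equilibrium.
2) If the routing is deterministic, as it is for tandem queues, the same holds for every initial point $x$.
3) If customers may make one random routing choice, it is NP-hard to approximate $p_n(x)$ even within a factor $e^{cn}$. This is so at every utilization $\varrho\in(0,1)$. The large deviations decay rate of $p_n(x)$ and the hitting probability of Sezer's limit walk are also NP-hard to approximate.
The algorithms combine a Poincar\'e inequality, a resetting of $X$ to equilibrium that preserves $p_n$ up to a small relative error, time reversal, and approximate counting for decomposable circuits. The hardness proof builds a network whose overflow exponent encodes the maximum cut of a graph.

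~\\
\noindent{\bf MSC classes:} 60K25, 60F10, 65C05, 68Q17.
{\bf Keywords:} constrained random walks, buffer overflow, Jackson networks, rare event simulation, large deviations, hardness of approximation
\end{abstract}

\section{Introduction and definitions}\label{s:intro}
Let $e_1,\dots,e_d$ be the unit vectors of $\Z^d$, put $e_0\doteq0$, and take independent increments $I_1,I_2,\dots$ with
\[
P(I_k=e_j-e_i)=r(i,j),\qquad i,j\in\{0,1,\dots,d\},\qquad r(i,i)=0.
\]
The constrained walk $X$ is given by
\[
X_{k+1}\doteq\begin{cases}X_k+I_{k+1},&\text{if }X_k+I_{k+1}\in\Z_+^d,\\ X_k,&\text{otherwise.}\end{cases}
\]
This is the embedded walk of a Jackson network in which node $0$ stands for the outside. Node $i$ has service rate $\mu_i\doteq\sum_jr(i,j)$, and $\lambda\doteq\mu_0$ is the total arrival rate. We assume that the directed graph $\{(i,j):r(i,j)>0\}$ is strongly connected. The traffic equations
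\begin{equation}\label{e:traffic}
\rho_0=1,\qquad \sum_i\rho_i\,r(i,j)=\rho_j\mu_j,\quad 0\le j\le d,
\end{equation}
then have a unique positive solution. The $\rho_i$, $i\ge1$, are the utilization rates; we do not assume that they are less than $1$. Write $|x|\doteq\sum_{i=1}^dx(i)$, $\rho^x\doteq\prod_{i=1}^d\rho_i^{x(i)}$ and
\[
A_n\doteq\{x\in\Z_+^d:|x|\le n\},\quad \partial A_k\doteq\{x\in\Z_+^d:|x|=k\},\quad \tau_k\doteq\inf\{t\ge0:X_t\in\partial A_k\}.
\]
For a shared buffer of size $n\ge2$, the overflow probability from a point $x$, and from an initial distribution $\nu$, are
\[
p_n(x)\doteq P_x(\tau_n<\tau_0),\qquad p_n(\nu)\doteq\sum_x\nu(x)p_n(x).
\]
A busy cycle starts from $\nu_0(e_j)\doteq r(0,j)/\lambda$. For $k\ge1$, let $\nu_k$ be the distribution on $\partial A_k$ proportional to $\rho^x$. In a stable network this is the equilibrium distribution given that $k$ customers are present.

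We measure the time scale of the network by $\kappa\doteq\max_i\kappa_i$, where
\begin{equation}\label{e:kappa}
\kappa_0=0,\qquad\sum_jr(i,j)(\kappa_i-\kappa_j)=1,\quad 1\le i\le d.
\end{equation}
Thus $\kappa_i$ is the mean number of steps that a customer at node $i$ needs to leave when there are no other customers. For tandem queues $\kappa=\sum_{i=1}^d1/\mu_i$. The $r(i,j)$ are rational numbers written in binary. An {\em $\epsilon$-estimate} of $q>0$ is a random number $\hat q$ with $P(|\hat q-q|\le\epsilon q)\ge3/4$. The word {\em polynomial} means polynomial in $d$, the bit length of $r$, $n$, $\kappa$ and $1/\epsilon$.

We prove three results.
\begin{enumerate}
\item For every network, $\epsilon$-estimates of $p_n(\nu_0),p_n(\nu_1),\dots,p_n(\nu_{n-1})$ can be computed in polynomial time (Theorem \ref{t:all}).
\item For every network with deterministic routing and {\em every} $x$, an $\epsilon$-estimate of $p_n(x)$ can be computed in polynomial time (Theorem \ref{t:tree}).
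\item For general networks it is NP-hard to approximate $p_n(x)$ within a factor $e^{cn}$, or its large deviations decay rate within an additive constant (Theorem \ref{t:hard}). This holds at every value in $(0,1)\cap{\mathbb Q}$ of the maximal utilization, with $n,\kappa=O(d)$, and with customers who visit at most two nodes.
\end{enumerate}
So the problem is tractable when one specifies how many customers are present, and it is intractable when one specifies where they are. A single random routing choice per customer separates the second result from the third. We next place these statements in the literature and outline their proofs.

The function $p_n$ solves a linear system with about $\binom{n+d}{d}$ unknowns. Since \cite{PW}, much work has gone into avoiding this system: large deviations analysis \cite{GK,IR}, importance sampling \cite{DSW,tree,DW}, splitting \cite{DD,BLS} and time reversal \cite{AHT,Bl}. The best bound for general stable networks is Blanchet's \cite{Bl}: for a fixed network and a fixed initial point, $O(n)$ operations give a prescribed relative error. All of these analyses allow constants that depend on the network.

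Sezer \cite{S18} takes an analytic route. He removes the constraint on the first coordinate, computes the hitting probability of the resulting limit walk for two tandem queues, and proves that it approximates $p_n(\lfloor nx\rfloor)$ with exponentially small relative error. The formula has $2^d-1$ terms for $d$ tandem queues \cite{S21}, and \cite{S18} proposes the extension to general Jackson networks. Our second result removes the exponential cost for tandem queues. Our third result shows that, unless ${\rm P}={\rm NP}$, no formula that can be evaluated in polynomial time exists for general networks, either for $p_n(x)$ or for the limit probability.

The algorithms face two obstacles. Overflow is rare, and a busy cycle of a large network is typically exponentially long in $d$, so that neither $X$ nor its time reversal can be run until it empties. Section \ref{s:reset} removes the second obstacle. It shows that if $X$ is {\em reset} to equilibrium at a polynomially small rate, then $p_n(x)$ changes by a small {\em relative} amount at every $x$. The reset problem has an explicit solution in terms of short paths. Section \ref{s:analysis} estimates these by time reversal, which removes the first obstacle. For a general initial point one term remains, the probability of a quick overflow. Under deterministic routing this event is computed by a decomposable Boolean circuit, and Section \ref{s:tree} applies the counting algorithm of \cite{MdC} to it.

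Section \ref{s:hard} shows that this remaining term is hard in general. To overflow quickly, a network should hold on to its initial customers. It can do so by slowing down some servers and steering customers toward them. We construct networks in which the best set of slow servers is a maximum cut of a given graph. Section \ref{s:example} gives an example, Section \ref{s:review} reviews related work, and Section \ref{s:conclusion} lists extensions and open problems.

\section{Derivation of the reset problem}\label{s:reset}
Suppressing the arrivals that occur on $\partial A_n$ does not change $p_n$, and we do so in this section and the next. Then $X$ is a closed network on $A_n$, in which node $0$ holds $x(0)\doteq n-|x|$ customers. Let $P$ be its transition matrix and $L\doteq P-I$. Let $\pi$ be the distribution on $A_n$ proportional to $\rho^x$, and put
\[
\pi_k\doteq\pi(\partial A_k),\qquad\pi_{\min}\doteq\min_x\pi(x),\qquad D\doteq\{x:0<|x|<n\},\qquad\tau\doteq\tau_0\wedge\tau_n.
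\]
Let $X^*$ be the closed network defined by $r^*(i,j)\doteq\rho_jr(j,i)/\rho_i$. By \eqref{e:traffic} it has the same rates $\mu_i$, and its transition matrix satisfies
\begin{equation}\label{e:rev}
\pi(x)P(x,x')=\pi(x')P^*(x',x).
\end{equation}
Hence $\pi$ is stationary and $X^*$ is the time reversal of $X$. With $f(i,j)\doteq\rho_ir(i,j)$, the Dirichlet form of $X$ is
\begin{equation}\label{e:dir}
{\mathcal E}(g)\doteq\langle g,-Lg\rangle_\pi=\frac12\sum_{y\in A_{n-1}}\pi(y)\sum_{i,j=0}^df(i,j)\bigl(g(y+e_i)-g(y+e_j)\bigr)^2.
\end{equation}
The normalizing constants
\[
H_j(s)\doteq\sum_{x(j)+\dots+x(d)=s}\ \prod_{i=j}^d\rho_i^{x(i)}
\]
satisfy the recursion $H_j(s)=H_{j+1}(s)+\rho_jH_j(s-1)$ of \cite{Buzen}. It lets us compute $\pi_k=H_1(k)/H_0(n)$, and sample from $\nu_k$ one coordinate at a time, in polynomial expected time. The number $\log(1/\pi_{\min})$ is polynomially bounded.

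We will use the following standard monotonicity of constrained walks. If $x\le x'$ componentwise and both receive the increment $e_j-e_i$, then they remain ordered. Indeed, they move differently only if $x(i)=0<x'(i)$, and then $x\le x'-e_i+e_j$.

\subsection{A Poincar\'e inequality}
\begin{proposition}\label{p:gap}
Let $\gamma\doteq1/(4dn^2\kappa^2)$. Then $\gamma\Var_\pi(g)\le{\mathcal E}(g)$ for every $g:A_n\to{\mathbb R}$.
\end{proposition}
\begin{proof}
We begin with one customer. Let $\phi:\{0,\dots,d\}\to{\mathbb R}$ with $\phi_0=0$, and put $\Sigma\doteq\sum_i\rho_i\phi_i^2$. By \eqref{e:traffic}, $\sum f(i,j)(\psi_j-\psi_i)=0$ for every $\psi$. Use \eqref{e:kappa}, then this identity with $\psi=\phi^2\kappa_\cdot$, and then with $\psi=\phi^2$:
\[
\Sigma=\sum f(i,j)\phi_i^2(\kappa_i-\kappa_j)=\sum f(i,j)(\phi_j^2-\phi_i^2)\kappa_j\le\frac\kappa2\sum f(i,j)|\phi_j^2-\phi_i^2|.
\]
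Since $\sum f(i,j)(\phi_i+\phi_j)^2\le4\Sigma$, the Cauchy--Schwarz inequality gives $\Sigma\le\kappa^2\sum f(i,j)(\phi_i-\phi_j)^2$. Therefore
\begin{equation}\label{e:one}
\sum_{j<i}(\rho_i\wedge\rho_j)(\phi_i-\phi_j)^2\le2d\,\Sigma\le2d\kappa^2\sum_{i,j}f(i,j)(\phi_i-\phi_j)^2.
\end{equation}
The outer terms do not change when a constant is added to $\phi$, so their inequality holds for all $\phi$.

Now reveal $x(0),x(1),\dots,x(d-1)$ in this order. Fix $j$ and the values $w=(x(0),\dots,x(j-1))$, and let $s$ be the number of remaining customers. Let $q_k$ be the conditional probability that $x(j)=k$, and let $G(k)\doteq\E_\pi[g\mid w,x(j)=k]$. Then $\Var_\pi(g)$ is the sum over $j$ of the averages over $w$ of $\Var_q(G)$.

The sequence $H_{j+1}$ is a convolution of geometric sequences, so it is log-concave. Hence $q_k\propto\rho_j^kH_{j+1}(s-k)$ is unimodal, and for each $k$ one of $q([0,k])$ and $q([k+1,s])$ is at most $n(q_k\wedge q_{k+1})$. This gives
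\begin{align}
\Var_q(G)&\le n\sum_kq([0,k])\,q([k+1,s])\,(G(k+1)-G(k))^2\notag\\
&\le n^2\sum_k(q_k\wedge q_{k+1})(G(k+1)-G(k))^2.\label{e:oned}
\end{align}

The laws of $(x(j+1),\dots,x(d))$ given the totals $s-k-1$ and $s-k$ can be coupled as $Z$ and $Z+e_J$, with a random $J>j$. This is Efron's theorem \cite{Efron}. To see it, note that these are the stationary laws of the closed network on $\{j+1,\dots,d\}$ that jumps from $i$ to each other node at rate $1/\rho_i$. Run two ordered copies with the same increments and take a stationary law of the pair. By Jensen's inequality,
\[
(G(k+1)-G(k))^2\le\E\bigl(g(w,k+1,Z)-g(w,k,Z+e_J)\bigr)^2.
\]
A triple $(w,k,z)$ is a configuration of $n-1$ customers, that is, a point $y\in A_{n-1}$. The weight $\pi(w)(q_k\wedge q_{k+1})P(Z=z,J=i)$ is at most $\pi(y+e_j)$ and at most $\pi(y+e_i)$. Summing \eqref{e:oned} over $w$ and $j$, we find
\[
\Var_\pi(g)\le n^2\sum_{y\in A_{n-1}}\pi(y)\sum_{j<i}(\rho_i\wedge\rho_j)\bigl(g(y+e_i)-g(y+e_j)\bigr)^2.
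\]
Apply \eqref{e:one} for each $y$ and compare with \eqref{e:dir}.
\end{proof}

Since $\frac{d}{dt}\|e^{tL}g\|_\pi^2=-2{\mathcal E}(e^{tL}g)$, the operator $e^{tL}$ contracts functions of mean zero by the factor $e^{-\gamma t}$. Taking $g=1_{\{y\}}/\pi(y)-1$ gives
\begin{equation}\label{e:mix}
\bigl|e^{tL}(x,y)/\pi(y)-1\bigr|\le e^{-\gamma t}/\pi_{\min}.
\end{equation}

\subsection{Lower bounds on $p_n$}
Let $\bar p_n\doteq Lp_n(0)=\lambda p_n(\nu_0)$. This is the probability that $X$, started at $0$, reaches $\partial A_n$ before it is at $0$ again.
\begin{proposition}\label{p:lower}
For $x\ne0$ and $0<k\le n$,
\begin{gather}
p_n(x)\ge\bar p_n,\label{e:mono}\\
\frac\gamma2\Bigl(1\wedge\frac{\pi_n}{\pi_0}\Bigr)\le\bar p_n\le1\wedge\frac{\pi_n}{\pi_0},\qquad p_n(\nu_k)\ge\frac\gamma2\Bigl(1\wedge\frac{\pi_n}{\pi_k}\Bigr).\label{e:lower}
\end{gather}
\end{proposition}
\begin{proof}
Drive two walks, started at $0$ and at $x$, with the same increments. The second dominates the first until it reaches $\partial A_n$, and this gives \eqref{e:mono}.

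The function $1-p_n$ vanishes on $\partial A_n$, and $Lp_n=0$ on $D$. Hence ${\mathcal E}(p_n)=\langle1-p_n,Lp_n\rangle_\pi=\pi_0\bar p_n$. Also $\Var_\pi(p_n)\ge\pi_0\pi_n/(\pi_0+\pi_n)$, because $p_n$ equals $0$ at the origin and $1$ on $\partial A_n$. Proposition \ref{p:gap} yields $\pi_0\bar p_n\ge\frac\gamma2(\pi_0\wedge\pi_n)$.

An excursion from $0$ visits $x$ on average $\pi(x)/\pi_0$ times, and it must pass through $\partial A_k$ to reach $\partial A_n$. Therefore $\pi_0\bar p_n\le\pi_kp_n(\nu_k)$. The case $k=n$ is the upper bound in \eqref{e:lower}. Together with \eqref{e:mono} we get
\[
p_n(\nu_k)\ge\frac{\pi_0\bar p_n}{\pi_0\wedge\pi_k}\ge\frac\gamma2\,\frac{\pi_0\wedge\pi_n}{\pi_0\wedge\pi_k}\ge\frac\gamma2\Bigl(1\wedge\frac{\pi_n}{\pi_k}\Bigr).\qedhere
\]
\end{proof}

\subsection{Resetting to equilibrium}
Fix $\epsilon\in(0,1)$ and a polynomially bounded integer $T\ge\gamma^{-1}\log(2/\pi_{\min})$. Put $\delta\doteq\epsilon/(18T^2)$ and $\beta\doteq1/(1+\delta)$. Let $\zeta$ be independent of the walks, with $P(\zeta\ge t)=\beta^t$ for $t=0,1,\dots$. Then $\E\zeta=1/\delta$ and $\E\zeta^2\le3/\delta^2$. Define
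\[
a(x)\doteq P_x(\tau\le\zeta,\ X_\tau\in\partial A_n),\qquad b(x)\doteq P_x(\tau\le\zeta,\ X_\tau=0),\qquad\theta\doteq\frac{\pi(a)}{\pi(a)+\pi(b)}.
\]
Suppose that $X$ is restarted from $\pi$ at the end of independent periods of length $\zeta$. Its overflow probability becomes
\begin{equation}\label{e:reset}
\tilde p\doteq a+(1-a-b)\,\theta.
\end{equation}
\begin{proposition}\label{p:reset}
For every $x\in D$ we have $|\tilde p(x)-p_n(x)|\le\epsilon\,p_n(x)$ and $\theta\le4Tp_n(x)$.
\end{proposition}
\begin{proof}
On $D$ we have $La=\delta a$ and $Lb=\delta b$, so $L\tilde p=\delta(\tilde p-\theta)$ there. Outside $D$, $\tilde p=p_n$. The definition of $\theta$ gives $\pi(\tilde p)=\theta$. Hence
\[
u\doteq\int_0^\infty(e^{tL}\tilde p-\theta)\,dt
\]
is well defined and $Lu=\theta-\tilde p$. Thus $\tilde p+\delta u$ is harmonic on $D$, and optional sampling gives
\begin{equation}\label{e:diff}
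\tilde p(x)-p_n(x)=\delta\bigl(\E_xu(X_\tau)-u(x)\bigr).
\end{equation}

Let $K\doteq\max_{x\ne0}\tilde p(x)/p_n(x)$, so that $0\le\tilde p\le Kp_n$. The function $Lp_n$ is zero on $D$, nonpositive on $\partial A_n$, and equal to $\bar p_n$ at $0$. It follows that
\[
e^{tL}p_n\le p_n+t\bar p_n.
\]
Evaluate this at the origin with $t=T$. By \eqref{e:mix} we obtain $\pi(p_n)\le2T\bar p_n$, and so $\theta\le2KT\bar p_n$.

Split the integral defining $u$ at $T$. By \eqref{e:mix}, the part beyond $T$ is at most $\theta/(2\gamma)\le\theta T/2$ in absolute value. Therefore
\[
|u|\le K\bigl(Tp_n+\tfrac12T^2\bar p_n\bigr)+\tfrac32T\theta\le K\bigl(Tp_n+\tfrac72T^2\bar p_n\bigr).
\]
Insert this in \eqref{e:diff}, and use $\E_xp_n(X_\tau)=p_n(x)$ and \eqref{e:mono}. The result is
\[
|\tilde p(x)-p_n(x)|\le9\delta T^2Kp_n(x)=\tfrac12\epsilon Kp_n(x).
\]
In particular $K\le1+\epsilon K/2$, so $K\le2$. Both claims follow.
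\end{proof}

\section{Analysis of the reset problem}\label{s:analysis}
Every term of \eqref{e:reset} involves only paths of length $\zeta$. Their expected length is polynomial, but $a$ and $\theta$ can still be exponentially small. We estimate them by running $X^*$ from the two exit boundaries.

\begin{theorem}\label{t:all}
For every Jackson network and every $0\le k<n$, an $\epsilon$-estimate of $p_n(\nu_k)$ can be computed in polynomial time. For $x\in D$, an $\epsilon$-estimate of $p_n(x)$ can be computed in time polynomial in the same quantities and $1\vee\rho^{-x}$.
\end{theorem}
\begin{proof}
For $w:D\to{\mathbb R}_+$ define
\[
S(w)\doteq\sum_{t=1}^\zeta w(X_t^*)\,1_{\{X_1^*,\dots,X_t^*\in D\}}.
\]
Write $a(x)$ and $b(x)$ as sums over paths, and reverse each path with \eqref{e:rev}. This gives
\begin{equation}\label{e:revsum}
\sum_{x\in D}\pi(x)w(x)a(x)=\pi_n\E_{\nu_n}S(w),\qquad\sum_{x\in D}\pi(x)w(x)b(x)=\pi_0\E_0S(w).
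\end{equation}
We have $0\le S(w)\le\zeta\max w$. Let $\eta\in(0,1/3)$. By Chebyshev's inequality, the average of $O((\delta\eta)^{-2})$ copies of $S(w)$ is within $\eta\max w$ of its mean with probability at least $0.99$.

Let $\nu$ be one of the initial distributions in the statement. We estimate the three ingredients of $\nu(\tilde p)$.
\begin{enumerate}
\item By \eqref{e:revsum}, $\pi(a)=\pi_n(1+\E_{\nu_n}S(1))$ and $\pi(b)=\pi_0(1+\E_0S(1))$. Both brackets are at least $1$. So we obtain $\pi(a)$ and $\pi(b)$ with relative error $\eta$, and $\theta$ with relative error $3\eta$.
\item Direct simulation of $X$ gives $\nu(1-a-b)=P_\nu(\tau>\zeta)$ with additive error $\eta$.
\item Direct simulation gives $\nu(a)$ with additive error $\eta$. Alternatively, \eqref{e:revsum} with $w=\nu/\pi$ gives it with additive error $\eta\pi_n\max(\nu/\pi)$. We use the method with the smaller error bound.
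\end{enumerate}
By Proposition \ref{p:reset}, the total error in $\nu(\tilde p)$ is at most
\begin{equation}\label{e:err}
\eta\bigl(R(\nu)+20T\bigr)p_n(\nu),\qquad R(\nu)\doteq\frac{1\wedge\pi_n\max(\nu/\pi)}{p_n(\nu)}.
\end{equation}

It remains to bound $R(\nu)$, which we do with Proposition \ref{p:lower}. For $k\ge1$ we have $\max(\nu_k/\pi)=1/\pi_k$, so $R(\nu_k)\le2/\gamma$. By \eqref{e:traffic}, $r(0,j)\le\rho_j$, and hence $\max(\nu_0/\pi)\le1/(\lambda\pi_0)$. Since $p_n(\nu_0)=\bar p_n/\lambda$, we again get $R(\nu_0)\le2/\gamma$. For the point mass at $x$ we have $\max(\nu/\pi)=\rho^{-x}/\pi_0$, so $R\le(2/\gamma)(1\vee\rho^{-x})$.

Choose $\eta$ so that the error in \eqref{e:err} is at most $\epsilon p_n(\nu)$. By Proposition \ref{p:reset} the output has relative error at most $2\epsilon$, with probability at least $0.9$. All random choices have rational probabilities of polynomial length, so the expected running time is polynomial. Stop the algorithm if it exceeds ten times this bound, and replace $\epsilon$ by $\epsilon/2$.
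\end{proof}

\section{Arbitrary initial points: deterministic routing}\label{s:tree}
The routing is {\em deterministic} if for each $i\ge1$ there is exactly one $j$ with $r(i,j)>0$; we then write $i\to j$. The nodes form a tree directed toward $0$, and customers may arrive at any of them. Tandem queues, parallel queues and all merging networks are of this kind.

\begin{theorem}\label{t:tree}
If the routing is deterministic, then for every $x\in D$ an $\epsilon$-estimate of $p_n(x)$ can be computed in polynomial time.
\end{theorem}

The proof uses the following result. A {\em decomposable circuit}, or DNNF, is a Boolean circuit built from variables and their negations by OR and AND gates, such that the inputs of each AND gate involve disjoint sets of variables. Meel and de Colnet \cite[Theorem 2]{MdC} give a randomized algorithm that computes the number of satisfying assignments of such a circuit with relative error $\eta$ and failure probability $\eta'$. Its running time is polynomial in the size of the circuit, $1/\eta$ and $\log(1/\eta')$.

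Define $F(x)\doteq P_x(\tau_n\le\zeta)$, and let $X$ be the open network again.
\begin{proposition}\label{p:F}
Under deterministic routing, $F(x)$ can be computed for any $x\in A_{n-1}$ with relative error $O(\eta)$ and probability $0.99$, in time polynomial in the above quantities and $1/\eta$.
\end{proposition}
\begin{proof}
We first replace the increments by independent bits. Introduce a clock of weight $r(i,j)$ for each possible increment, and a {\em stop} clock of weight $\delta$. Suppose the clocks ring in an iid sequence, with probabilities proportional to their weights. Then $F(x)$ is the probability that the population reaches $n$ before the first stop. Clearly $F(x)\ge(\beta\lambda)^n$.

Choose a polynomially bounded $J$ with $\beta^J\le\eta(\beta\lambda)^n$. Choose $\Delta\in(\eta/(8J),\eta/(4J)]$ of the form $Q2^{-l}$, where $Q$ is a common denominator of the weights. Assign independent bits $\xi_1,\xi_2,\dots$ to the clocks in cyclic order, with $P(\xi_t=1)$ equal to $\Delta$ times the weight of the clock. A clock rings when its bit is $1$.

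During one pass through the clocks, any given set of them stays silent with probability at least $1-2\Delta$. Hence, given the past, the law of the next ring is within factors $(1-2\Delta)^{\pm1}$ of the iid law. The law of the first $J$ rings is then within factors $1\pm\eta$ of the iid law.

Choose a polynomially bounded $S$ such that the first $S$ bits contain no stop with probability at most $\eta(\beta\lambda)^n$. Let $E$ be the event that the population reaches $n$ within the first $S$ bits and before the first stop. Compare $E$ with the same event for the first $J$ rings; the two agree if both windows contain a stop. We obtain
\[
|P(E)-F(x)|\le5\eta F(x).
\]
Each $\xi_t$ can be realized by comparing a block of $l$ fair bits with an integer. Both $\{\xi_t=1\}$ and $\{\xi_t=0\}$ are ORs of at most $l$ conjunctions of literals from this block. It therefore suffices to find a decomposable circuit of polynomial size for $E$.

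Say that an integer valued function $Y$ of the bits, with $|Y|\le n+S$, is {\em represented} on a set of bits if, for each $k$, some gate involving only these bits computes $\{Y\ge k\}$. Constants and $\pm\xi_t$ are represented. If $Y$ and $Y'$ are represented, then so is $Y\vee Y'$, by OR gates. If they are represented on {\em disjoint} sets, then so is $Y+Y'$, because
\[
\{Y+Y'\ge k\}=\bigcup_{k'}\{Y\ge k'\}\cap\{Y'\ge k-k'\}.
\]
Each operation adds $O((n+S)^2)$ gates.

For $i\ge1$, let $U_i$ be the set of nodes whose route passes through $i$, including $i$ itself. Let $N_i(t)$ be the number of customers in $U_i$ after bit $t$. Let $Y_i(s,t)$ be the number of external arrivals to $U_i$ minus the number of service rings at $i$, among the bits $s+1,\dots,t$. Customers enter $U_i$ only from outside and leave it only through $i$. This gives Lindley's formula
\begin{equation}\label{e:lindley}
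N_i(t)=\bigl(N_i(0)+Y_i(0,t)\bigr)\vee\max_{1\le s\le t}\Bigl(\sum_{j\to i}N_j(s)+Y_i(s,t)\Bigr).
\end{equation}
Indeed, each term on the right is a lower bound for $N_i(t)$. Equality holds when $s$ is the last ring at $i$ that found the node empty, and for the first term if there is no such ring.

By induction from the leaves, $N_i(t)$ is represented on the bits up to time $t$ that belong to arrival and service clocks of $U_i$. To check the induction step, note that every sum in \eqref{e:lindley} is over disjoint sets of bits: the sets $U_j$, $j\to i$, are disjoint, and $Y_i(s,t)$ uses only bits after $s$. Finally,
\[
E=\bigcup_{t\le S}\Bigl\{\sum_{j\to0}N_j(t)\ge n\Bigr\}\cap\{\text{no stop up to }t\},
\]
and these intersections are also decomposable. The circuit has polynomial size, and \cite{MdC} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tree}]
The strong Markov property at $\tau$ gives $F=a+bF(0)$. Conditioning on the first step from $0$ gives
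\[
\delta F(0)=\sum_jr(0,j)\bigl(F(e_j)-F(0)\bigr)\le\sum_jr(0,j)a(e_j)\le\bar p_n.
\]
By \eqref{e:mono}, $F(0)\le p_n(x)/\delta$ and $F(x)\le2p_n(x)/\delta$.

Estimate $F(x)$ and $F(0)$ by Proposition \ref{p:F}, and estimate $b(x)$ with additive error $\eta$ by direct simulation. This gives $a(x)=F(x)-b(x)F(0)$ with error $O(\eta/\delta)p_n(x)$. The first two steps in the proof of Theorem \ref{t:all} give the other term of \eqref{e:reset} with error $O(\eta T)p_n(x)$. Take $\eta$ to be a small multiple of $\epsilon\delta$ and apply Proposition \ref{p:reset}.
\end{proof}

\section{Arbitrary initial points: random routing}\label{s:hard}
Let $\bar X$ be the walk with the same increments as $X$ but with no constraint on its first coordinate. Define
\[
W_n(x)\doteq P_x\bigl(|\bar X_t|=n\text{ for some }t\bigr),\qquad V(x,n)\doteq\limsup_{j\to\infty}-\frac1{jn}\log p_{jn}(jx).
\]
Here $W_n(x)$ is the limit probability $P_y(\tau<\infty)$ of \cite{S18}, written in the original coordinates. The number $V(x,n)$ is the large deviations decay rate at the scaled initial point $x/n$.

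\begin{theorem}\label{t:hard}
For every rational $\varrho\in(0,1)$ there is $c>0$ such that each of the following tasks is NP-hard, given $r$, $n$ and $x$:
\begin{enumerate}
\item approximating $p_n(x)$ within a factor $e^{cn}$;
\item approximating $W_n(x)$ within a factor $e^{cn}$;
\item approximating $V(x,n)$ within an additive error $c$.
\end{enumerate}
This holds already for networks with $\max_{i\ge1}\rho_i=\varrho$ in which every customer visits at most two nodes and makes at most one routing choice, by a fair coin. Moreover, the $x(i)$ and the ratios of the nonzero $r(i,j)$ may be assumed bounded, with $d\le n=O(d)$ and $\kappa=O(d)$. The bounds depend only on $\varrho$.
\end{theorem}

We reduce from the maximum cut problem. Throughout, $G$ is a graph with $m$ edges, degrees at most $3$ and no isolated vertices. For a set $S$ of vertices, $\cut(S)$ is the number of edges with exactly one end in $S$, and $\deg(S)\le2m$ is the sum of the degrees in $S$. Recall that $\mc(G)\doteq\max_S\cut(S)\ge m/2$. By the PCP theorem and the reductions of \cite{PY,AK} (see \cite{ALMSS}), there is $\alpha>0$ such that it is NP-hard to approximate $\mc(G)$ for such graphs within an additive error $\alpha m$.

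\subsection{The network of a graph}
Put
\[
z\doteq1/\varrho,\qquad\ell\doteq\tfrac12\log z,\qquad\omega\doteq\log\cosh\ell>0.
\]
The construction has integer parameters $1/\epsilon\ge4$, $K$ and $M$; let $C\doteq\lceil K\ell\rceil$. We describe the network in continuous time. Dividing all rates by their sum gives $r$ and leaves the hitting probabilities unchanged. There are three kinds of nodes.
\begin{itemize}
\item Each edge of $G$ is a node with arrival rate $\epsilon\varrho$ and service rate $(1+\epsilon)2/\epsilon$. It sends each customer to one of its two end vertices, by a fair coin.
\item Each vertex $v$ of $G$ is a node with service rate $(1+\epsilon)\deg(v)$ and no external arrivals. Its customers leave the network.
\item There are $Km$ {\em side nodes}. Each is a separate queue with arrival rate $\varrho$ and service rate $1$. One of them is node $1$.
\end{itemize}
The maximal utilization is $\varrho$. We have $m\le d\le(K+3)m$, and the total arrival rate is at most $d$. The initial point $x$ has $M$ customers at each edge node and none elsewhere. The buffer size is $n\doteq(C+1)Mm$.

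\begin{proposition}\label{p:cut}
There is $c_1=c_1(\varrho)$ with the following property. For every sufficiently small $\epsilon$ there are $K$ and $M_0$ such that, for all $M\ge M_0$ and all $G$ with $m\ge1/\epsilon$, both $q=p_n(x)$ and $q=W_n(x)$ satisfy
\begin{equation}\label{e:cut}
\bigl|\log q-n\log\varrho-\omega M\mc(G)\bigr|\le c_1\epsilon Mm.
\end{equation}
\end{proposition}

The reason for \eqref{e:cut} is as follows. Each customer that the side nodes must supply costs a factor $\varrho$, and they need about
\[
t_*\doteq\ell M/(1-\varrho)
\]
units of time to supply their share. Each initial customer who is still present at that time therefore saves a factor $z$. Slowing down a set $S$ of vertices until $t_*$ has a cost proportional to $\deg(S)$. The rates are chosen so that this cost cancels the part of the saving that is proportional to $\deg(S)$, and what remains is proportional to $\cut(S)$.

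Here is the exact form of this cancellation. Call the initial customers {\em old} and all others {\em new}, and toss the coin of each customer in advance. Let $N(S)$ be the number of old customers whose coin points into $S$. An old customer contributes to $\E z^{N(S)}$ the factor $e^{2\ell}$ if both ends of its edge are in $S$, and the factor $(1+z)/2=e^{\ell+\omega}$ if exactly one is. If $\Pi$ is an independent Poisson variable with mean $s\,t_*\deg(S)$, then $\E z^{-\Pi}=e^{-s\ell M\deg(S)}$. Hence
\begin{equation}\label{e:key}
\E z^{N(S)-\Pi}=\exp\bigl(\omega M\cut(S)+(1-s)\ell M\deg(S)\bigr).
\end{equation}

In the proof of Proposition \ref{p:cut}, constants in $O(\cdot)$ depend only on $\varrho$. We choose $\epsilon$ small, then $K$ large, and then $M_0$ large. A factor is {\em negligible} if its logarithm is at most $\epsilon Mm$ in absolute value for all $M\ge M_0$ and all $G$. For example, $B^{Km}$ is negligible for any constant $B=B(\varrho,\epsilon)>0$. So are $d$, $Mm$ and
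\[
\binom{n+d}d\le\bigl(e(1+(C+1)M)\bigr)^{(K+3)m}.
\]

\subsection{The lower bound}
Let $S$ be a maximum cut and $t_2\doteq(1+\epsilon)t_*$. Let $\Pi$ count the rings of the service clocks of $S$ in $[0,t_2]$, and put $Y\doteq N(S)-\Pi\le Mm$. At least $Y$ old customers are present at time $t_2$. By \eqref{e:key} with $s=(1+\epsilon)^2$,
\[
\E z^Y\ge\exp\bigl(\omega M\mc(G)-6\epsilon\ell Mm\bigr).
\]
This is at least $2$ for small $\epsilon$ and large $M$, so $\E[z^Y;Y\ge1]\ge\frac12\E z^Y$.

The side nodes are independent of $Y$. Given $Y\ge1$, put $h\doteq\lceil(n-Y)/(Km)\rceil$. For large $K$ and $M$,
\[
h\le(\ell+2/K)M+1\le(1+\epsilon/2)\ell M\le t_2.
\]
The length of a side queue at time $t_2$ has the law of the maximum over $[0,t_2]$ of a walk that steps up at rate $\varrho$ and down at rate $1$. Exchanging the two rates produces the likelihood ratio $\varrho^h$ at the hitting time of $h$. After the exchange, the walk at time $t_2$ has mean $(1+\epsilon)\ell M$ and variance $O(M)$. By Chebyshev's inequality, each side queue therefore has length at least $h$ at time $t_2$ with probability at least $\varrho^h/2$.

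For node $1$ we require more: exactly $h$ arrivals and no service ring in $[0,t_2]$. Since $h\le t_2$, this has probability
\[
e^{-(1+\varrho)t_2}(\varrho t_2)^h/h!\ge e^{-2t_2}\varrho^h.
\]
On the intersection of all these events, $X=\bar X$ on $[0,t_2]$, the network does not empty during this interval, and $|X_{t_2}|\ge n$. Since $Kmh\le n-Y+Km$, we conclude that
\[
p_n(x)\wedge W_n(x)\ge e^{-2t_2}(\varrho/2)^{Km}\varrho^n\,\E[z^Y;Y\ge1].
\]
The assumption $m\ge1/\epsilon$ gives $t_2=O(\epsilon Mm)$. This proves the lower half of \eqref{e:cut}.

\subsection{The upper bound}
We need a standard estimate on busy periods.
\begin{lemma}\label{l:busy}
In a network with $d$ nodes and all utilizations at most $\varrho<1$, a busy period reaches the population $h\ge1$ with probability at most $\binom{h+d}d\varrho^{h-1}$.
\end{lemma}
\begin{proof}
The cycle must contain an arrival that finds $h-1$ customers. By the product form of the stationary distribution, the expected number of such arrivals in a cycle is $\sum_{|y|=h-1}\rho^y$.
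\end{proof}

{\bf Separation of old and new customers.} Split the service clock of each edge node into independent {\em main} and {\em spare} clocks of rates $2/\epsilon$ and $2$. At a vertex $v$, use the rates $\deg(v)$ and $\epsilon\deg(v)$. A main ring serves an old customer if there is one, and otherwise a new one. A spare ring has the opposite preference. Each class is served in order of arrival. The queue lengths still have the law of $X$.

In the {\em separated system}, main rings serve only old customers and spare rings serve only new ones. Let $Z_t$ be its number of old customers, and let $X'$ be its vector of new customers, including those at the side nodes. Then $Z$ is nonincreasing and $Z_0=Mm$. The process $X'$ is independent of $Z$, and it is a Jackson network that starts empty and has all utilizations at most $\varrho$.

Each class has at least as many service opportunities in the original system as in the separated one. So every customer leaves its edge node no later in the original system, and it goes to the same vertex. The cumulative departures of each class from each vertex are then at least as large. Hence
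\begin{equation}\label{e:sep}
|X_t|\le Z_t+|X_t'|\quad\text{for all }t.
\end{equation}
Put $t_1\doteq(1-\epsilon)t_*$. We bound overflows before and after $t_1$ separately.

{\bf Overflow before $t_1$.} By \eqref{e:sep}, this requires $|X'_t|\ge CMm$ for some $t\le t_1$. We have $|X'_t|\le\Lambda_t+\sum_iQ_i(t)$, where the $Q_i$ are the side queues and $\Lambda$ counts the arrivals to edge nodes. The rate of $\Lambda$ is at most $m$. For $s\in(0,1]$ put
\[
w\doteq ze^s,\qquad g\doteq\varrho(w-1)+1/w-1=(e^s-1)-\varrho(1-e^{-s})>0.
\]
Since $g/s\to1-\varrho$ as $s\to0$, we can fix $s=s(\varrho,\epsilon)$ so that
\[
(1-\epsilon)g\le(1-\epsilon/2)(1-\varrho)s.
\]
Let $\varphi(k)\doteq w^k+1/g$. The generator of a side queue maps $\varphi$ to $gw^k$ at $k\ge1$, and to $\varrho(w-1)\le g+1$ at $k=0$. Both values are at most $g\varphi(k)$. Thus
\[
e^{-(gK+w)mt}\,w^{\Lambda_t}\prod_i\varphi(Q_i(t))
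\]
is a nonnegative supermartingale. The choice of $s$ gives $gKmt_1\le(1-\epsilon/2)sCMm$. By the maximal inequality,
\begin{align*}
P_x(\tau_n\le t_1)&\le(1+1/g)^{Km}e^{(gK+w)mt_1}w^{-CMm}\\
&\le(1+1/g)^{Km}\varrho^n\exp\Bigl(Mm\Bigl(2\ell+\frac{ez\ell}{1-\varrho}-\frac{\epsilon sC}2\Bigr)\Bigr).
\end{align*}
For large $K$ the last exponent is negative. So this probability is at most $\varrho^n$ times a negligible factor.

{\bf Overflow after $t_1$.} Let $\sigma$ be the time at which $Z$ reaches $0$. Suppose $t_1<\tau_n<\tau_0$. By \eqref{e:sep}, $\tau_n$ lies in a busy period of $X'$ that reaches $n-Z_{t_1}$. Just before this busy period begins, $X'=0$ and $X\ne0$, so $Z>0$. Hence the busy period begins no later than $\sigma$.

Given $Z$, the expected number of busy periods of $X'$ that begin by time $\sigma$ is at most $d\sigma$. Lemma \ref{l:busy} gives
\[
P_x(t_1<\tau_n<\tau_0)\le d\binom{n+d}d\varrho^{n-1}\,\E\bigl[\sigma z^{Z_{t_1}}\bigr].
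\]
The old customers need at most $2Mm$ services, and these occur at rate at least $1$ while $Z>0$. So the conditional mean of $\sigma$ given the past at $t_1$ is at most $t_1+2Mm$. Up to a negligible factor, the bound is therefore $\varrho^n\E z^{Z_{t_1}}$.

Let $\Pi_e$ count the main rings at the edge node $e$ in $[0,\epsilon t_*]$. Let $\Pi_v$ count the main rings at the vertex $v$ in $(\epsilon t_*,t_1]$. At time $\epsilon t_*$ there are $(M-\Pi_e)^+$ old customers left at $e$. At most $N(\{v\})$ old customers have reached $v$ by then, and these are served first. Therefore
\[
Z_{t_1}\le\sum_e(M-\Pi_e)^++\max_S\Bigl(N(S)-\sum_{v\in S}\Pi_v\Bigr).
\]
The variable $\Pi_e$ has mean $2t_*$, so $\E z^{M-\Pi_e}=1$ and $\E z^{(M-\Pi_e)^+}\le2$. Bound the maximum of the exponentials by their sum over the at most $2^{2m}$ sets $S$, and apply \eqref{e:key} with $s=1-2\epsilon$. By independence,
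\[
\E z^{Z_{t_1}}\le2^{3m}\exp\bigl(\omega M\mc(G)+4\epsilon\ell Mm\bigr).
\]
Together with the bound before $t_1$, this proves the upper half of \eqref{e:cut} for $p_n(x)$.

{\bf The limit probability.} Let $U_t$ count the service rings at node $1$ that find it empty. Node $1$ sends its customers outside, so $\bar X_t=X_t-U_te_1$. Suppose $|\bar X|$ reaches $n$ although $\tau_0<\tau_n$. Then for some $j\ge0$, a busy period of $X$ begins while $U=j$ and reaches $n+j$.

While $X=0$, the count $U$ increases at rate $1$ and busy periods begin at rate at most $d$. So the expected number of busy periods that begin while $U=j$ is at most $d$. Use Lemma \ref{l:busy} and $\binom{n+j+d}d\le\binom{n+d}d\binom{j+d}d$ to get
\[
W_n(x)\le p_n(x)+d\binom{n+d}d\varrho^{n-1}(1-\varrho)^{-d-1}.
\]
The last term is $\varrho^n$ times a negligible factor. This completes the proof of Proposition \ref{p:cut}.\qed

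\begin{proof}[Proof of Theorem \ref{t:hard}]
Fix $\epsilon$ in Proposition \ref{p:cut} so that $c_1\epsilon\le\omega\alpha/3$. Fix the corresponding $K$, and fix $M\ge\max(M_0,K+3)$. Put $c\doteq\omega\alpha/(3(C+1))$. These constants depend only on $\varrho$. The network of $G$ can be built in polynomial time. It has the properties listed in the theorem, because all its rates belong to a fixed finite set.

Graphs with $m<1/\epsilon$ can be solved directly. For the others, by \eqref{e:cut}, a value of $\log p_n(x)$ or $\log W_n(x)$ with error at most $cn$ determines $\mc(G)$ with error at most $2\alpha m/3$. The remaining $\alpha m/3$ absorbs the rounding of the logarithms. This proves the first two claims.

Now apply \eqref{e:cut} with $jM$ in place of $M$, divide by $j$ and let $j\to\infty$. The network does not change, and we find that \eqref{e:cut} also holds with $-nV(x,n)$ in place of $\log q$. This proves the third claim.
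\end{proof}

\begin{remark}{\em
Unless ${\rm NP}={\rm RP}$, no randomized polynomial time algorithm performs these tasks with probability $3/4$. In particular, no importance sampling or splitting scheme can have both polynomial cost and polynomially bounded relative variance for all networks and initial points. Under the same assumption, the factor $\rho^{-x}$ in Theorem \ref{t:all}, which is exponential in $|x|$, cannot be replaced by a polynomial in $|x|$.}
\end{remark}

\section{Example}\label{s:example}
Take $\varrho=1/4$, so that $\ell=\log2$ and $\omega=\log(5/4)$. Let $m$ be a large multiple of $6$. Let $G_1$ consist of $m/6$ disjoint hexagons, and let $G_2$ consist of $m/3$ disjoint triangles. The two networks have the same arrival rates, service rates and utilizations, and hence the same stationary distribution. By \eqref{e:lower}, their busy cycle overflow probabilities differ by a factor of at most $8dn^2\kappa^2$.

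The maximum cuts are $m$ and $2m/3$. By Proposition \ref{p:cut}, the overflow probabilities from the common initial point $x$ have the ratio
\[
(5/4)^{Mm/3}\,e^{O(\epsilon Mm)}.
\]
Thus the node parameters determine the busy cycle probability up to a polynomial factor, while they leave $p_n(x)$ undetermined by an exponential factor. This conclusion needs no assumption from complexity theory.

\section{Literature Review}\label{s:review}
The works \cite{DSW,tree,DW} construct asymptotically optimal importance sampling for tandem, tree and general networks from subsolutions of a Hamilton--Jacobi--Bellman equation. The work \cite{DD} uses subsolutions for splitting, and \cite{BLS} bounds the cost of splitting by $O(n^{2k+1})$ when there are $k$ bottleneck nodes. These works obtain a decay rate, or a bound on it, for a fixed network. Theorem \ref{t:hard} shows that the decay rate from a general scaled initial point cannot be computed efficiently when the network varies.

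The work \cite{Bl} is the closest to Theorem \ref{t:all}. It uses the reversed network, an idea that goes back to \cite{AHT}; see also \cite{KSJ}. It covers overflow in any subset of the nodes, and for a fixed network its dependence on $n$ is better than ours. It also proves that, from a bounded initial point, $p_n$ has the order of the stationary probability of $\partial A_n$. Proposition \ref{p:lower} is a version of this fact with explicit constants. What Theorem \ref{t:all} adds is a polynomial dependence on the network, with no condition on the load. The key to it is Proposition \ref{p:reset}. Renewal formulas like \eqref{e:reset} are familiar in the study of stochastic resetting \cite{EM}; the point here is the relative error bound at every initial point.

The works \cite{S18,KS,S21} approximate $p_n(x)$ by $W_n(x)$, with exponentially small relative error, for two tandem queues, for their Markov modulated version and, in a region of initial points, for $d$ tandem queues. For a fixed small network they give far more explicit answers than our algorithms. Theorem \ref{t:tree} covers all initial points and all merging networks, at a cost polynomial in $d$. Its counting step is entirely due to \cite{MdC}, which follows the work \cite{ACJR} on tree automata.

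Closed Jackson networks are zero range processes with constant rates. The work \cite{Morris} finds the spectral gap in the homogeneous case, and \cite{HS} compares zero range processes with a single particle. Proposition \ref{p:gap} combines such a comparison with a Cheeger type argument, a martingale decomposition as in \cite{LY}, and the coupling of \cite{Efron}. We make no claim that its constant is sharp.

Earlier hardness results concern richer models. The work \cite{Gam} proves undecidability results for the stationary distributions and large deviations rates of general constrained walks. The work \cite{PT} treats the optimal control of multiclass networks, and \cite{LMK} treats loss networks. The networks of Theorem \ref{t:hard} are uncontrolled and single class, and their stationary distributions are products of geometric laws. We know of no earlier inapproximability result for their overflow probabilities.

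\section{Conclusion}\label{s:conclusion}
\subsection{Other exit boundaries}
The busy cycle part of Theorem \ref{t:all} also holds for separate buffers of sizes $n_1,\dots,n_d\ge2$. Put $n=\sum_in_i$, and replace $\partial A_n$ by
\[
\Gamma\doteq\{x\in A_n:x(i)\ge n_i\text{ for some }i\}\supset\partial A_n.
\]
Replace $\pi_n$ by $\pi(\Gamma)$ and $\nu_n$ by $\pi(\cdot\mid\Gamma)$. The proofs of \eqref{e:mono}, of the lower bound on $\bar p_n$ and of Proposition \ref{p:reset} use only that the exit set is increasing and contains $\partial A_n$. To compute $\pi(\Gamma)$ and to sample from it, split $\Gamma$ according to the first full buffer and convolve the truncated geometric sequences.

\subsection{The parameter $\kappa$}
For a feed-forward network, $\kappa\le\sum_{i=1}^d1/\mu_i$. Our algorithms are thus polynomial in $d$ and $n$ for such networks whenever the rates have polynomially bounded ratios. If the network has exponentially separated time scales, $\kappa$ can be exponential in the bit length of $r$. We do not know whether the dependence on $\kappa$ can be removed. We have also not tried to optimize the polynomials, whose degrees are high.

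\subsection{Other topologies and time horizons}
The networks of Theorem \ref{t:tree} merge streams of customers but never split them. Those of Theorem \ref{t:hard} do both. The remaining basic case is that of the trees in \cite{tree}, which only split, started from an arbitrary point. The complexity of the probability that an initially empty general network overflows within a given short time is also open.

\end{document}
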